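\documentclass[10pt]{amsart}
\usepackage{a4,amssymb,amsfonts}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\scal}{\operatorname{Scal}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Extensions of Generalized Killing Spinors]
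{Extensions of Generalized Killing Spinors in Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question of B\"ar, Gauduchon and Moroianu whether a generalized
Killing spinor is the restriction of a parallel spinor when no Codazzi
condition is imposed.
In the real analytic category we give a necessary and sufficient condition,
valid in every signature.
The spinor always extends to a recurrent spinor on a canonical steady Ricci
soliton, and its parallel extensions correspond bijectively to the solutions
of a linear divergence equation.
For smooth data we construct a parallel extension whenever the annihilator of
the spinor is transversal to the hypersurface.
Finally, we determine all signatures in which the question has an
unconditional positive answer, for analytic and for smooth data.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
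\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is about the extension of spinors from a hypersurface.
Let $(M,g)$ be a spin manifold of signature $(r,s)$, where $r$ counts the
positive directions, and let $A$ be a field of symmetric endomorphisms.
A solution of $\n_X\psi=\half A(X)\bullet\psi$ is called a {\em generalized
Killing spinor}.
Such spinors arise by restricting a parallel spinor in signature $(r+1,s)$ to
a hypersurface with Weingarten map $A$.
B\"ar, Gauduchon and Moroianu proved the converse for Codazzi tensors $A$ in
\cite[Thm.~8.1]{BGM} and asked what happens without this assumption.

For positive definite $g$, Ammann, Moroianu and Moroianu \cite{AMM} showed that
the converse holds for analytic data and fails for smooth data, see also
\cite{Br10}.
For negative definite $g$, which up to a sign is the case of a spacelike
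hypersurface in a Lorentzian manifold, it holds for smooth data
\cite{BLL,Li,AG}.
In general signature the best result known to us is due to Conti and Segnan
Dalmasso \cite{CS}.
They obtain a Ricci flat extension of analytic data under the additional
hypothesis $\div A=\grad\tr A$.
This hypothesis is not necessary, because an indefinite metric with a parallel
spinor need not be Ricci flat.
We will work without it.

In Section~\ref{secdata} we fix the notation and introduce the two objects
which govern the problem.
These are the bundle $N\subset\RR\nu\oplus TM$ of vectors annihilating $\psi$,
where $\nu$ is the unit normal, and the vector $J$ formed by the Einstein
constraints of $(g,A)$.

In Section~\ref{secrec} we study spinors satisfying
$\n_X\Psi=\la V,X\ra\Psi$ and $V\cdot\Psi=0$ for a vector field $V$.
They survive the addition of any section of $S^2N$ to the metric, and $V$ then
changes by a divergence.
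All our parallel spinors are obtained by constructing such a spinor first and
removing $V$ afterwards.

In Section~\ref{secsmooth} we carry this out for smooth data.
If $N$ is transversal to $M$, then a parallel extension exists
(Theorem~\ref{thmsmooth}).
The hypothesis is a pointwise algebraic condition on $\psi$.
Nothing is assumed about $A$ or the signature, and only linear ordinary
differential equations have to be solved.

In Section~\ref{secsoliton} we show that {\em every} analytic generalized
Killing spinor extends to a spinor of the above kind on a canonical steady
Ricci soliton (Theorem~\ref{thmsoliton}).
The extension theorems for parallel spinors in \cite{AMM} and \cite{CS} are
the case $V=0$.

Section~\ref{secanalytic} contains the solution of the analytic extension
problem.
The analytic parallel extensions are in bijection with the divergence free
sections $T$ of $S^2N$ on the soliton which satisfy $T(\nu)=J$ along $M$
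(Theorem~\ref{thmmain}).
Where the tangency locus of $N$ and $M$ is a complete intersection we turn this
into a sequence of divisibility tests, which also decides the local existence
of smooth extensions (Theorem~\ref{thmlocal}).
No finite number of these tests suffices.

In Section~\ref{secsign} we answer the question of \cite{BGM} signature by
signature (Theorem~\ref{thmsign}).
All analytic data extend if and only if $rs=0$ or $(r,s)$ is one of $(1,2)$,
$(1,4)$, $(1,6)$.
All smooth data extend if and only if $r=0$ or $(r,s)$ is one of $(1,0)$,
$(2,0)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalized Killing spinors and their annihilators}
\label{secdata}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our conventions are those of \cite[Secs.~2--4]{BGM}.
Spinors are complex and $X\cdot X=-\la X,X\ra$.
Orthonormal frames satisfy $\la e_i,e_j\ra=\eps_i\delta_{ij}$.
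A skew endomorphism $B$ acts on spinors by
$\frac14\sum_i\eps_i\,e_i\cdot B(e_i)$, and the spinorial curvature satisfies
\begin{equation}\label{ricci}
\sum_i\eps_i\,e_i\cdot R^\Sigma(e_i,X)\phi=\half\Ric(X)\cdot\phi .
\end{equation}
For an endomorphism field we put $\div f=\sum_i\eps_i(\n_{e_i}f)(e_i)$.
Analytic always means real analytic.

Let $(M,g)$ be a connected spin manifold of signature $(r,s)$ and dimension
$n=r+s\ge1$, and let $A$ be a symmetric endomorphism field.
On the orthogonal sum $E=\RR\nu\oplus TM$ with $\la\nu,\nu\ra=1$ we have the
metric connection
\begin{equation}\label{defD}
D_XY=\n^M_XY+\la A(X),Y\ra\nu,\qquad D_X\nu=-A(X).
\end{equation}
The inclusion $\theta:TM\to E$, viewed as an $E$-valued 1-form, satisfies
$d^D\theta=0$.
Conversely, every metric connection on $E$ with $d^D\theta=0$ has the form
(\ref{defD}) for a symmetric $A$.
Applying $d^D$ once more gives
\begin{equation}\label{bianchi}
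R^D(X,Y)Z+R^D(Y,Z)X+R^D(Z,X)Y=0,\qquad X,Y,Z\in TM .
\end{equation}
We identify $\Sigma M$ with $\Sigma E$ if $n$ is even and with $\Sigma^+E$ if
$n$ is odd, so that $X\bullet\phi=\nu\cdot X\cdot\phi$.
By \cite[Sec.~3]{BGM} the generalized Killing equation then reads $D\psi=0$.
By {\em data} we mean a triple $(g,A,\psi)$ with $D\psi=0$ and $\psi\neq0$.
The data are analytic if $g$ and $A$ are.
In this case $\psi$ is analytic as well, being parallel for $D$.

An {\em ambient manifold} is a spin manifold $(\cZ,h)$ of signature $(r+1,s)$
which contains $M$ as a hypersurface with unit normal $\nu$ and induces on it
the metric $g$, the Weingarten map $A$ and the given spin structure.
An {\em extension} of the data is an ambient manifold together with a spinor
field $\Psi$ restricting to $\psi$.
It is {\em parallel} if $\n\Psi=0$.
We consider only germs along $M$.
Two ambient manifolds are equivalent if there is an isometry between them
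which fixes $M$ and $\nu$ pointwise.
For extensions we require in addition that it match the spinors.
The letter $t$ will always denote a defining function of $M$ in $\cZ$.

The {\em annihilator} of $\psi$ is
$$
N=\{\eta\in E\mid \eta\cdot\psi=0\}.
$$
This is a real, totally null, $D$-parallel subbundle of $E$.
We denote its rank by $k$.
The {\em characteristic set} of the data is
$$
C=\{p\in M\mid N_p\subset T_pM\}.
$$
In particular, $C=M$ if $k=0$.
Since $\nu\cdot(\nu+U)\cdot\psi=U\bullet\psi-\psi$, a point $p$ is
noncharacteristic if and only if $U\bullet\psi=\psi$ for some $U\in T_pM$.

Finally, we define a section of $E$ by
\begin{equation}\label{defJ}
J=\grad\tr A-\div A+\half\big((\tr A)^2-\tr(A^2)-\scal^M\big)\,\nu .
\end{equation}
By \cite[Prop.~4.1]{BGM} every ambient manifold satisfies
$\Ric(\nu)-\half\scal\,\nu=J$ along $M$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
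\section{Null-recurrent spinors}
\label{secrec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(\cZ,h)$ be a semi-Riemannian spin manifold and let $V$ be a real vector
field.
We define a connection on spinors and a symmetric endomorphism field by
$$
\n'_X=\n_X-\la V,X\ra,\qquad Q=\Ric-2\big(\n V+(\n V)^*\big).
$$
Thus $Q$ corresponds to the bilinear form $\ric-2\mathcal L_Vh$.
The curvature of $\n'$ is $R'=R^\Sigma-dV^\flat$.
Since $\sum_i\eps_i\,dV^\flat(e_i,X)\,e_i=(\n V)^*X-\n_XV$, equation
(\ref{ricci}) becomes
\begin{equation}\label{key}
\sum_i\eps_i\,e_i\cdot R'(e_i,X)\phi=\big(\half Q(X)+2\n_XV\big)\cdot\phi .
\end{equation}

We call a nowhere vanishing spinor field $\Psi$ {\em null-recurrent} with
vector field $V$ if
$$
\n_X\Psi=\la V,X\ra\Psi\quad\mbox{for all }X,\qquad V\cdot\Psi=0 .
$$
For recurrent spinors in general see \cite{Ga}.
The annihilator $N\subset T\cZ$ of such a spinor is parallel and totally null,
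and $V$ is a section of it.
We regard $S^2N$ as the bundle of symmetric endomorphisms with image in $N$.
These vanish on $N^\perp\supset N$.
Hence they are trace free and the product of any two of them is zero.
Let $\eta_1,\dots,\eta_k$ be a basis of $N$ and choose vectors $\zeta^a$ with
$\la\eta_a,\zeta^b\ra=\delta_a^b$.
For a section $f$ of $S^2N$ we have
$(\n_Xf)Y=\sum_a\la\eta_a,Y\ra(\n_Xf)\zeta^a$, and therefore
\begin{equation}\label{divN}
\div f=\sum_a(\n_{\eta_a}f)\,\zeta^a .
\end{equation}
So the divergence on $S^2N$ involves only the covariant derivatives of sections
of $N$ in directions of $N$.

\begin{prop}\label{propQ}
Let $\Psi$ be null-recurrent.
Then $Q$ is a section of $S^2N$ and
\begin{equation}\label{wave}
\div Q=-2\big(\tr\n^2V+\Ric(V)\big).
\end{equation}
If $(\cZ,h,\Psi)$ is an extension of data on $M$, then along $M$
\begin{equation}\label{bdry}
V=0,\qquad J=Q(\nu)+2\n_\nu V .
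\end{equation}
\end{prop}

\begin{proof}
We have $R'\Psi=0$ and $\n_XV\in N$, so (\ref{key}) gives $Q(X)\in N$.
For an arbitrary vector field $V$ the Einstein tensor is
\begin{equation}\label{einstein}
\Ric-\half\scal\,\id=Q-\half(\tr Q)\id+2\big(\n V+(\n V)^*-(\div V)\id\big).
\end{equation}
Here $\tr Q=0$.
Taking the divergence and using
$\div(\n V+(\n V)^*)=\tr\n^2V+\grad\div V+\Ric(V)$ we get (\ref{wave}).

For an extension, $D\psi=0$ shows that $V$ is orthogonal to $TM$.
Being null, it vanishes on $M$.
Hence $\n_XV=\la\nu,X\ra\n_\nu V$ and $(\n V)^*\nu=(\div V)\nu$ along $M$.
Now apply (\ref{einstein}) to $\nu$.
\end{proof}

In particular, every smooth parallel extension satisfies
\begin{equation}\label{necessary}
\Ric\in\Gamma(S^2N),\qquad \div\Ric=0,\qquad \Ric(\nu)=J\ \mbox{ along }M .
\end{equation}
At a characteristic point we have $\nu\in N^\perp$.
Thus a parallel extension can exist only if $J=0$ on $C$.

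We will produce null-recurrent spinors from connections with torsion.

\begin{lemma}\label{lemtorsion}
Let $D$ be a metric connection on $T\cZ$ and let $\Psi$ be a nowhere vanishing
spinor field with annihilator $N$.
Suppose that $D_X\Psi=\la V_0,X\ra\Psi$ for a section $V_0$ of $N$ and that
$$
\tau(X,Y,Z)=\la D_XY-D_YX-[X,Y],Z\ra
$$
vanishes whenever two of its arguments lie in $N^\perp$.
Put $K=\n-D$.

Then $K_XY=0$ for $X,Y\in N^\perp$, each $K_X$ preserves $N$, and $\Psi$ is
null-recurrent with
$\la V,X\ra=\la V_0,X\ra+\half\tr(K_X|_N)$.
\end{lemma}

\begin{proof}
The tensor
\begin{equation}\label{contorsion}
2\la K_XY,Z\ra=-\tau(X,Y,Z)+\tau(Y,Z,X)-\tau(Z,X,Y)
\end{equation}
has the same vanishing property as $\tau$.
This proves the first claim.
It also shows that $K_X$ is a sum of endomorphisms
$B=\la\eta,\cdot\ra Y-\la Y,\cdot\ra\eta$ with $\eta\in N$.
Such a $B$ preserves $N$ and acts on $\Psi$ by
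$$
\tfrac14(\eta\cdot Y-Y\cdot\eta)\cdot\Psi=-\half\la\eta,Y\ra\Psi
=\half\tr(B|_N)\,\Psi .
$$
This gives $\n_X\Psi=\la V,X\ra\Psi$.
For $X\in N^\perp$ we have $K_X|_N=0$, hence $V\in N$.
\end{proof}

For a section $f$ of $S^2N$ we define a new metric by
$$
h_f(X,Y)=h(X+f(X),Y)=h(BX,BY),\qquad B=\id+\half f .
$$
We identify the spinors of $h_f$ with those of $h$ by means of the isometry
$B$.
It is the identity on $N^\perp$ and on $T\cZ/N$.
Hence $N$, $N^\perp$, $S^2N$ and the pairing of $N$ with $T\cZ$ are the same
for both metrics.
Moreover, $(h_f)_{f'}=h_{f+f'}$, compatibly with the identification of spinors.

\begin{prop}\label{propdeform}
Let $\Psi$ be null-recurrent for $h$ and let $f$ be a section of $S^2N$.
Then $\Psi$ is null-recurrent for $h_f$ with vector field
\begin{equation}\label{Vf}
V_f=V+\tfrac14\div f .
\end{equation}
The divergence on $S^2N$ is the same for $h$ and for $h_f$.
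The tensor $Q$ of $(h_f,V_f)$ is
\begin{equation}\label{Qf}
Q_f=-\half\sum_{i,j}h_f^{ij}\,\n_i\n_jf+\Lambda(f,\n f),
\end{equation}
where $\Lambda$ is a fiber preserving map with values in $S^2N$, which is
analytic if $h$ and $\Psi$ are.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lemtorsion} to the metric $h_f$ and the connection
$D=B^{-1}\circ\n\circ B$, with $V_0=V$.
Here
$$
\tau(X,Y,Z)=\half\la(\n_Xf)Y-(\n_Yf)X,Z\ra ,
$$
which has the required property because $\n_Xf\in S^2N$.
By (\ref{contorsion}) we have
$2\la K_X\eta_a,\zeta^a\ra=\la(\n_{\eta_a}f)\zeta^a,X\ra$.
Summing over $a$ and using (\ref{divN}) gives (\ref{Vf}).
For sections $\eta,\eta'$ of $N$ we have $K_\eta\eta'=0$ and
$D_\eta\eta'=\n_\eta\eta'$.
By (\ref{divN}) the divergence on $S^2N$ is unchanged.

Modulo terms in $f$ and $\n f$, and with summation over repeated indices, the
Ricci tensor of $h_f$ is
$$
\half h_f^{ab}\big(-\n_a\n_bf_{ij}-\n_i\n_jf_{ab}
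+\n_i\n_af_{bj}+\n_j\n_af_{bi}\big).
$$
Now $h_f^{ab}=h^{ab}-f^{ab}$, and all covariant derivatives of $f$ take values
in $S^2N$.
So the second term vanishes, and the last two add up to
$\half\mathcal L_{\div f}h$.
By (\ref{Vf}) this is also the second order part of $2\mathcal L_{V_f}h_f$,
which proves (\ref{Qf}).
The remainder lies in $S^2N$ because the other two terms of (\ref{Qf}) do.
\end{proof}

The metrics $h_f$ are familiar from Walker's description of parallel null
distributions, see \cite{DR}.
For real pure spinors in split signature the condition $\div f=0$ occurs in
Bryant's normal forms \cite{Br00}.
The cancellation in (\ref{Qf}) is that of DeTurck's trick \cite{DT}, with the
vector field supplied by the spinor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oblique cylinders}
\label{secsmooth}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

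The cylinders of \cite{BGM} are ruled by geodesics normal to $M$.
We now let the rulings start in a direction adapted to the spinor.

\begin{thm}\label{thmsmooth}
Let $(g,A,\psi)$ be smooth data of any signature.
Suppose that $E$ has a section $\xi$ with $\la\xi,\nu\ra=1$ such that
$$
\mbox{{\rm (a)} }\ R^D(\cdot,\cdot)\xi\equiv0\qquad\mbox{or}\qquad
\mbox{{\rm (b)} }\ \xi\cdot\psi\equiv0 .
$$
Then the data have a parallel extension.

In particular, all data with $C=\emptyset$ have a parallel extension, and it
can be chosen analytic if the data are analytic.
\end{thm}

\begin{proof}
We pull back $E$, $D$, $\theta$, $\xi$ and $\psi$ to $\RR\times M$ and denote
the pulled back spinor by $\Psi$.
The $E$-valued 1-form
$$
\Theta=\theta+D(t\xi)=\theta+\xi\,dt+t\,D\xi
$$
is an orientation preserving isomorphism $T\cZ\to E$ on a neighborhood $\cZ$ of
$\{0\}\times M$.
We choose $\cZ$ so that it meets each $t$-line in an interval, and we identify
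$T\cZ$ with $E$ by $\Theta$.
Then $\cZ$ carries a metric $h$, a spin structure and a metric connection $D$
with $D\Psi=0$, and $\xi=\partial/\partial t$.
The torsion of $D$ is
$$
d^D\Theta=t\,R^D(\cdot,\cdot)\xi .
$$
It vanishes for $t=0$, so $D=\n$ at the points of $M$.
By (\ref{defD}), $(\cZ,h,\Psi)$ is an extension of the data.
In case (a) we have $D=\n$ everywhere and we are done.

Assume (b).
We check the hypothesis of Lemma~\ref{lemtorsion}.
The torsion takes values in $N$, so $\tau(X,Y,Z)=0$ for $Z\in N^\perp$.
It remains to show that the torsion vanishes on $N^\perp\times N^\perp$.
We have $\Theta(a\,\partial/\partial t+X)\equiv X$ modulo $N$ for $X\in TM$,
and $R^D$ is pulled back from $M$.
So it suffices to prove $R^D(X,Y)\xi=0$ on $M$ for $X,Y\in TM\cap N^\perp$.
For $Z\in TM$, (\ref{bianchi}) gives
$$
\la R^D(X,Y)\xi,Z\ra=\la R^D(Y,Z)X+R^D(Z,X)Y,\xi\ra=0,
$$
because $N^\perp$ is parallel.
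Thus $R^D(X,Y)\xi$ is a multiple of $\nu$.
It is also null, hence zero.

By the lemma $\Psi$ is null-recurrent and $\n_\xi\xi=D_\xi\xi=0$.
Moreover, $V=O(t)$.
In view of Proposition~\ref{propdeform} we only need a section $f=O(t^2)$ of
$S^2N$ with $\div f=-4V$.
Write $N=\RR\xi\oplus N'$ with $N'=N\cap\ker dt$ and let $P$ be the projection
onto $N'$.
For a section $w$ of $N'$ and a function $u$ put
$$
f=\la\xi,\cdot\ra w+\la w,\cdot\ra\xi+u\,\la\xi,\cdot\ra\xi .
$$
Then
$$
\div f=\n_\xi w+\n_w\xi+(\div\xi)w+\big(\xi(u)+u\div\xi+\div w\big)\xi ,
$$
and the equation $\div f=-4V$ splits into
\begin{eqnarray*}
P(\n_\xi w+\n_w\xi)+(\div\xi)w&=&-4P(V),\\
\xi(u)+u\div\xi&=&-\div w-dt(\n_\xi w+\n_w\xi+4V).
\end{eqnarray*}
The first line is a linear ordinary differential equation for $w$ along the
$t$-lines.
Its solution with $w|_{t=0}=0$ is $O(t^2)$.
The second line is then a linear ordinary differential equation for $u$ with
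right hand side $O(t)$.
Its solution with $u|_{t=0}=0$ is $O(t^2)$ as well.
Hence $(\cZ,h_f,\Psi)$ is a parallel extension.

Finally, let $C=\emptyset$.
An auxiliary Riemannian metric on $M$ induces a Euclidean metric on $E$.
We take for $\xi$ the shortest vector of $N$ with $\la\xi,\nu\ra=1$.
For analytic data the auxiliary metric can be chosen analytic \cite{Gr}, and
then all steps preserve analyticity.
\end{proof}

For $\xi=\nu$ condition (a) is the Codazzi equation and
$\Theta=\nu\,dt+\id-tA$, so that we recover \cite[Thm.~8.1]{BGM}.
For a parallel transversal section the cylinder is the Killing development of
\cite{BC}.
Its use for Lorentzian parallel spinors is due to Chru\'sciel, see
\cite[Sec.~4]{AG}.
For $r=0$ case (b) is the existence theorem of \cite{BLL,Li}.
In higher signature $N$ need not contain a parallel vector field, and the
correction $f$ makes up for this.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
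\section{The soliton cylinder}
\label{secsoliton}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Ricci flat ambient manifold can exist only if $J=0$.
For a steady Ricci soliton there is no such constraint, since $J$ is absorbed
by the normal derivative of the soliton field.

\begin{thm}\label{thmsoliton}
Let $(g,A,\psi)$ be analytic data of any signature.
Up to equivalence there is exactly one analytic ambient manifold $(\cZ,h)$ with
an analytic vector field $V$ such that
$$
\ric=2\mathcal L_Vh,\qquad V|_M=0 .
$$
On it $\psi$ extends uniquely to a null-recurrent spinor $\Psi$ with vector
field $V$.
The spinor $\Psi$ is parallel if and only if $\div A=\grad\tr A$.
\end{thm}

\begin{proof}
Using the normal exponential map we may assume $h=dt^2+g_t$ and
$\nu=\partial/\partial t$.
Let $e_1,\dots,e_n$ be an orthonormal frame tangent to the slices and write
$V=v\nu+U$ with $U$ tangent to the slices.
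The equation $Q=0$ holds if and only if $\la Q(e_i),e_j\ra=0$ for all $i,j$ and
$Q(\nu)-\half(\tr Q)\nu=0$.
By \cite[Prop.~4.1]{BGM} and (\ref{einstein}) these conditions read
\begin{equation}\label{system}
\begin{split}
\half\ddot g_t&=\ric^{g_t}+2g_t(W\cdot,W\cdot)-(\tr W)g_t(W\cdot,\cdot)
-2\mathcal L_Ug_t-2v\dot g_t,\\
\n_\nu V&=\half J_t-\sum_{i=1}^n\eps_i
\big(\la\n_{e_i}V,\nu\ra e_i-\la\n_{e_i}V,e_i\ra\nu\big).
\end{split}
\end{equation}
Here $g_t(W\cdot,\cdot)=-\half\dot g_t$, and $J_t$ is the expression
(\ref{defJ}) for $(g_t,W)$.
In local coordinates on $M$ take $g_t$, its first spatial derivatives,
$\dot g_t$ and $V$ as unknowns.
Then (\ref{system}) becomes an analytic first order system which is solved for
the $t$-derivatives.
By the Cauchy-Kovalevskaya theorem it has a unique analytic solution with
$g_0=g$, $\dot g_0=-2g(A\cdot,\cdot)$ and $V|_{t=0}=0$.
By uniqueness the local solutions fit together near $M$.

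We have to define $\Psi$ by $\n'_\nu\Psi=0$ and $\Psi|_M=\psi$.
Put $a(X)=\n'_X\Psi$ and $\sigma=V\cdot\Psi$.
Both are analytic and vanish for $t=0$.
Suppose that both are $O(t^m)$ for some $m\ge1$.
For coordinate fields $X,Y$ of $M$ we have
$$
R'(X,Y)\Psi=\n'_X(a(Y))-\n'_Y(a(X))=O(t^m),\qquad
R'(\nu,X)\Psi=\n'_\nu(a(X)).
$$
Since $Q=0$, equation (\ref{key}) says that for all $X\in T\cZ$
$$
\nu\cdot R'(\nu,X)\Psi+\sum_{i=1}^n\eps_i\,e_i\cdot R'(e_i,X)\Psi
=2\n'_X\sigma-2V\cdot a(X).
$$
For $X$ tangent to the slices this yields $R'(\nu,X)\Psi=O(t^m)$, hence
$a=O(t^{m+1})$.
For $X=\nu$ it now yields $\n'_\nu\sigma=O(t^m)$, hence $\sigma=O(t^{m+1})$.
By induction and analyticity $a=0$ and $\sigma=0$.
So $\Psi$ is null-recurrent.

By (\ref{bdry}) we have $J=2\n_\nu V\in N$.
In particular $J$ is null, so it vanishes if and only if its tangential part
$\grad\tr A-\div A$ does.
If $V=0$, then $J=0$.
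If $J=0$, then $V$ solves $\tr\n^2V+\Ric(V)=0$ with zero Cauchy data, and
$V=0$ by analyticity.
\end{proof}

For $J=0$ this is the theorem on parallel spinors of \cite{CS}, and for $s=0$
it is \cite[Thm.~1.1]{AMM}.
The idea of propagating the spinor equation by means of (\ref{ricci}) comes
from \cite{AMM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parallel extensions of analytic data}
\label{secanalytic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section the data are analytic and $(\cZ,h,\Psi)$ is an analytic
null-recurrent extension, for instance the soliton of
Theorem~\ref{thmsoliton}.

\subsection{Stress fields}

By a {\em stress field} we mean a germ along $M$ of an analytic section $T$ of
$S^2N$ with
\begin{equation}\label{stress}
\div T=0,\qquad T(\nu)=J\ \mbox{ along }M .
\end{equation}

\begin{thm}\label{thmmain}
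Analytic data have an analytic parallel extension if and only if they have a
stress field.
More precisely, for each stress field $T$ there is a unique analytic section
$f=O(t^2)$ of $S^2N$ such that $\Psi$ is parallel for $h_f$ and
$\Ric^{h_f}=T$.
This defines a bijection between the stress fields and the equivalence classes
of analytic parallel extensions.
\end{thm}

The proof rests on the following lemma.

\begin{lemma}\label{lemCK}
For each analytic section $T$ of $S^2N$ there is a unique germ along $M$ of an
analytic section $f=O(t^2)$ of $S^2N$ with $Q_f=T$.
\end{lemma}

\begin{proof}
By (\ref{Qf}) this is a determined quasilinear system of second order with
scalar principal symbol.
Since $dt$ is not null along $M$, the Cauchy-Kovalevskaya theorem applies.
The local solutions agree on overlaps by uniqueness.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $T$ be a stress field and let $f$ be given by the lemma.
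Then $(h_f,\Psi)$ is a null-recurrent extension of the data.
By Proposition~\ref{propdeform}, $Q_f=T$ is divergence free for $h_f$.
Proposition~\ref{propQ}, applied to $h_f$, shows that
$$
\tr\n^2V_f+\Ric(V_f)=0,\qquad V_f|_M=0,\qquad \n_\nu V_f|_M=0 .
$$
By analyticity $V_f=0$.
Thus $\Psi$ is parallel for $h_f$ and $\Ric^{h_f}=Q_f=T$.
The uniqueness of $f$ is part of the lemma.

Now let $(h',\Psi')$ be any analytic parallel extension.
We apply the lemma with $T=0$ to $h$ and to $h'$.
This gives two solitons $h_{f_0}$ and $h'_{f'}$, which are equivalent as
extensions by Theorem~\ref{thmsoliton}.
After identifying them we have $h'=h_{f_0-f'}$.
By (\ref{necessary}) and Proposition~\ref{propdeform}, $\Ric^{h'}$ is a stress
field.
So our map is onto.

Finally, let $\Phi$ be an equivalence between two of the extensions $h_{f_1}$
and $h_{f_2}$.
By uniqueness, the lemma with $T=0$ assigns to both of them the same soliton
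$h_{f_0}$.
Therefore $\Phi$ is an isometry of $h_{f_0}$.
It fixes $M$ and $\nu$, so it is the identity near $M$, and $f_1=f_2$.
\end{proof}

\begin{cor}\label{coralt}
For analytic data one of the following holds.

{\rm (i)} $C\neq M$.
Then $M\setminus C$ is open and dense, and the data on $M\setminus C$ have an
analytic parallel extension.

{\rm (ii)} $C=M$ and $\div A=\grad\tr A$.
Then the data have an analytic parallel extension.

{\rm (iii)} $C=M$ and $\div A\not\equiv\grad\tr A$.
Then there is no smooth parallel extension over any nonempty open subset of
$M$.
\end{cor}

\begin{proof}
The set $C$ and the zero set of $J$ are analytic subsets of the connected
manifold $M$.
Now use Theorem~\ref{thmsmooth}, Theorem~\ref{thmsoliton} and
(\ref{necessary}), respectively.
\end{proof}

\subsection{The obstruction at a characteristic point}

Let $k\ge1$ and $p\in C$.
The leaves of $N$ in $\cZ$ are totally geodesic.
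They are flat because
$\la R(\eta,\eta')\eta'',Z\ra=\la R(\eta'',Z)\eta,\eta'\ra=0$ for
$\eta,\eta',\eta''\in N$.
Exponentiating a frame of $N$ from a transversal through $p$ we obtain analytic
coordinates $(x,y,z)\in\RR^k\times\RR^{n-k}\times\RR$ centered at $p$ such that
the fields $\partial_a=\partial/\partial x^a$ span $N$ and
$\n_{\partial_a}\partial_b=0$.
Since $N_p\subset T_pM$, we can arrange that $M$ is the zero set of
$\rho=z-F(x,y)$.
We write $F_a=\partial_aF$ and sum over repeated indices.

Along $M$ we have $\grad\rho=\mu\nu$ with $\mu\ne0$.
We know that $J\in N$, so we can write $-\mu J=j^b(x,y)\,\partial_b$.
For $T=T^{ab}\la\partial_a,\cdot\ra\partial_b$ the equations (\ref{stress})
become
\begin{equation}\label{stresscoord}
\partial_aT^{ab}=0,\qquad F_aT^{ab}=j^b\ \mbox{ for }\rho=0 .
\end{equation}
Expanding $T=\sum_mT_m(x,y)\rho^m/m!$ we get the recursion
\begin{equation}\label{rec}
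F_aT_0^{ab}=j^b,\qquad F_aT_{m+1}^{ab}=\partial_aT_m^{ab},\qquad m\ge0,
\end{equation}
for symmetric matrices $T_m$.
Each step is a linear algebraic equation.

Let $\cO$ be the ring of convergent complex power series in $(x,y)$.
We call $p$ {\em regular} if $F_1,\dots,F_k$ is a regular sequence in $\cO$.
Equivalently, the functions $\la\eta_a,\nu\ra$, for a frame $\eta_a$ of $N$,
define a complex germ of codimension $k$.
This holds if their differentials at $p$ are independent.
It also holds whenever $k=1$ and $C\ne M$.

\begin{thm}\label{thmlocal}
For a regular characteristic point $p$ of analytic data the following are
equivalent.

{\rm (i)} Near $p$ the data have an analytic parallel extension.

{\rm (ii)} Near $p$ the data have a smooth parallel extension.

{\rm (iii)} The recursion (\ref{rec}) has a solution in formal power series.

\noindent
In this case every solution $T_0,\dots,T_m$ of the first steps of (\ref{rec})
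can be continued indefinitely.
\end{thm}

We need an algebraic version of Beltrami's stress functions.

\begin{lemma}\label{lembeltrami}
Let $p$ be regular and let $S$ be a symmetric matrix of formal power series
with $F_aS^{ab}=0$.
Then $S^{ab}=F_cF_d\Phi^{acbd}$ with
$\Phi^{acbd}=-\Phi^{cabd}=\Phi^{bdac}$.
\end{lemma}

\begin{proof}
The $F_a$ remain a regular sequence in the completion of $\cO$, so their Koszul
complex is exact in positive degrees.
Hence $S^{ab}=F_cP^{ac,b}$ with $P$ skew in the first two indices.
Put $L^{ab,c}=P^{ac,b}-P^{bc,a}$.
The symmetry of $S$ gives $F_cL^{ab,c}=0$.
Hence $L^{ab,c}=F_dG^{ab,cd}$ with $G$ skew in each pair of indices.
From $2P^{ac,b}=L^{ab,c}+L^{bc,a}-L^{ca,b}$ we get
$2S^{ab}=F_cF_d(G^{ac,bd}+G^{bd,ac})$.
\end{proof}

\begin{proof}[Proof of the theorem]
Clearly (i) implies (ii).
Assume (ii) and let $h'$ be a smooth parallel extension.
For $h'$ the conditions $Q_f=0$ and $f=O(t^2)$ determine all normal derivatives
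of $f$ along $M$ recursively.
By Borel's lemma there is a smooth $f=O(t^2)$ for which $Q_f$ vanishes to
infinite order along $M$.
The system (\ref{system}) also determines all $t$-derivatives at $t=0$.
So in Gaussian coordinates $h'_f$ agrees with the soliton to infinite order
along $M$.
The same is true of the annihilators, which are parallel along the $t$-lines.
By (\ref{necessary}) and Proposition~\ref{propdeform}, the Taylor series of
$\Ric^{h'}$ at $p$ solves (\ref{stress}) on the soliton.
The soliton is of the form $h_{f_0}$, so this series solves
(\ref{stresscoord}).
This proves (iii).

Assume (iii).
Write $u(S)^b=F_aS^{ab}$ and $\delta(S)^b=\partial_aS^{ab}$.
Let $\cJ$ be the set of all formal right hand sides $j$ for which (\ref{rec})
is formally solvable.
We claim that
\begin{equation}\label{claim}
u(S)\in\cJ\quad\Longrightarrow\quad\delta(S)\in\cJ .
\end{equation}
Indeed, let $T$ be a formal solution of (\ref{stresscoord}) for $j=u(S)$.
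By the lemma $S^{ab}-T_0^{ab}=F_cF_d\Phi^{acbd}$.
Then
$$
\tilde T^{ab}=T^{ab}+\half\partial_c\partial_d\big(\rho^2\Phi^{acbd}\big)
$$
is symmetric and divergence free, and $\tilde T_0=S$.
The sequence $\tilde T_1,\tilde T_2,\dots$ solves (\ref{rec}) for the right
hand side $\delta(S)$.
This proves (\ref{claim}), and with it the last assertion of the theorem.

To make the series converge we follow Malgrange's method from \cite{Ma}.
For a polyradius $\sigma$ and a series $\phi$ with coefficients $\phi_\alpha$
put $|\phi|_\sigma=\sum_\alpha|\phi_\alpha|\sigma^\alpha$.
The theorem on privileged neighborhoods \cite[\S1]{Ma} says the following.
For every $\cO$-linear map $u$ between free $\cO$-modules of finite rank there
is a $\CC$-linear map $\lambda$ with $u\lambda u=u$, and there are arbitrarily
small $\sigma$ such that, for some constant $c$,
$$
|\lambda\phi|_{\tau\sigma}\le c\,|\phi|_{\tau\sigma}
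\qquad\mbox{for all }\phi\mbox{ and all }\half\le\tau\le1 .
$$
Choose such a $\sigma$ with $|j|_\sigma<\infty$ and define
$$
j_0=j,\qquad T_m=\lambda j_m,\qquad j_{m+1}=\delta(T_m).
$$
If the convergent series $j_m$ lies in $\cJ$, then it has a formal preimage
under $u$.
By faithful flatness of the completion it has a convergent one.
So $u(T_m)=j_m$, and $j_{m+1}\in\cJ$ by (\ref{claim}).
By induction the $T_m$ solve (\ref{rec}).

Cauchy's estimate gives
$|j_{m+1}|_{\tau\sigma}\le c'(\tau'-\tau)^{-1}|j_m|_{\tau'\sigma}$ for
$\half\le\tau<\tau'\le1$.
Dividing $[\half,1]$ into $m$ equal parts we obtain
$$
|T_m|_{\sigma/2}\le c\,(2c'm)^m|j|_\sigma\le c\,(2ec')^m\,m!\,|j|_\sigma .
$$
Hence $\sum_mT_m\rho^m/m!$ converges near $p$.
Its real part is a stress field, and Theorem~\ref{thmmain} gives (i).
\end{proof}

\begin{example}
The recursion can break down at any step.
Take $\RR^3$ with the flat metric $2\,dx\,dy+dz^2$ and a constant spinor
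annihilated by $\partial_x$.
For an integer $l\ge0$ put
$$
h=2\,dx\,dy+dz^2+H\,dy^2,\qquad
H=\frac{x^{2l+1}z}{2l+1}-\frac{x^{2l+3}}{2l+3}.
$$
By (\ref{Vf}) the spinor is null-recurrent for $h$ with
$V=\frac14x^{2l}(z-x^2)\partial_x$.
Near the origin it therefore induces analytic data of signature $(1,1)$ on
$M=\{z=x^2\}$.
The characteristic set is $\{x=0\}$ and consists of regular points.

For $x>0$ the function $H$ agrees to first order along $M$ with
$\tilde H(z)=2z^{l+3/2}/((2l+1)(2l+3))$.
So the metric with $\tilde H$ in place of $H$ is a parallel extension there.
Its Ricci tensor is $-\half\tilde H''dy^2$, whence
$j=-x\tilde H''(x^2)=-\half x^{2l}$.
By analyticity this formula for $j$ holds for all $x$.
Now (\ref{rec}) reads $2xT_0=j$ and $2xT_{m+1}=\partial_xT_m$.
It forces $T_m$ to be a nonzero multiple of $x^{2l-2m-1}$.
Thus $T_0,\dots,T_{l-1}$ exist but $T_l$ does not.
There is no smooth parallel extension near the origin, although $J$ vanishes to
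order $2l$ on $C$.
\end{example}

If $k\le1$, and in particular for all Lorentzian hypersurfaces in Lorentzian
manifolds, Corollary~\ref{coralt} and Theorem~\ref{thmlocal} cover every point.
At an irregular characteristic point with $k\ge2$ and $C\ne M$,
Theorem~\ref{thmmain} still describes the analytic extensions.
We do not know whether a smooth extension can exist there without an analytic
one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The role of the signature}
\label{secsign}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now determine when the Codazzi hypothesis can simply be dropped from
\cite[Thm.~8.1]{BGM}.

\begin{thm}\label{thmsign}
Let $r+s\ge1$.

{\rm (i)} All analytic data of signature $(r,s)$ have a parallel extension if
and only if
$$
rs=0\qquad\mbox{or}\qquad(r,s)\in\{(1,2),(1,4),(1,6)\}.
$$
The extension can then be chosen analytic.
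In every other signature there are analytic data on flat $\RR^{r,s}$ which
have no smooth parallel extension near any point.

{\rm (ii)} All smooth data of signature $(r,s)$ have a parallel extension if and
only if
$$
r=0\qquad\mbox{or}\qquad(r,s)\in\{(1,0),(2,0)\}.
$$
\end{thm}

The cases with $rs=0$ are the known ones recalled in the introduction.
The proof occupies the remainder of the paper.

\subsection{Analytic data}

\begin{lemma}\label{lemalg}
There is a nonzero $\psi\in\Sigma_{r,s}$ whose annihilator in
$\RR\nu\oplus\RR^{r,s}$ satisfies $0\ne N\subset\RR^{r,s}$ if and only if
$rs\neq0$ and $(r,s)\notin\{(1,2),(1,4),(1,6)\}$.
\end{lemma}

\begin{proof}
Since $N$ is null we may assume $r,s\ge1$.
By a spinor of type $(p,q)$ we mean a nonzero element of $\Sigma_{p,q}$ which
is a half-spinor if $p+q$ is even.
The choice of chirality is irrelevant, because multiplication by a unit vector
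changes the chirality and reflects the annihilator.
For such a spinor $N^\perp$ contains a spacelike unit vector if and only if
$\dim N<p$, and the spin group moves this vector to any prescribed one if
$p+q\ge2$.
So we are looking for a spinor of type $(r+1,s)$ with $1\le\dim N\le r$.

The spinors killed by a null vector $\eta\ne0$ form the spinor module of
$\eta^\perp/\RR\eta$.
Under this identification half-spinors correspond to half-spinors, and $N$
corresponds to $N/\RR\eta$.
Hence the question is whether there is a spinor of type $(p,q)=(r,s-1)$ with
$\dim N<p$.
As in Section~\ref{secdata}, this is equivalent to the existence of
$\phi\in\Sigma_{p-1,q}$ with $U\bullet\phi\ne\phi$ for all $U\in\RR^{p-1,q}$.

If $p+q$ is odd, take for $\phi$ a nonzero half-spinor.
If $p$ and $q$ are even, the pure spinor of an orthogonal complex structure on
$\RR^{p,q}$ has $N=0$.
If $p$ and $q$ are odd and $p\ge3$, such a spinor of type $(p-1,q-1)$ gives one
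of type $(p,q)$ with $\dim N=1$.

There remains the case $p=1$ with $q$ odd.
For $q=1$ one of the two unit vectors acts as the identity on
$\Sigma_{0,1}=\CC$, so there is no $\phi$.
For $q\ge3$ let $d=2^{(q-1)/2}$ be the complex dimension of $\Sigma_{0,q}$.
Only unit vectors can fix a nonzero spinor, and each of them fixes a subspace
of dimension $d/2$.
Thus the pairs $(U,[\phi])$ with $U\bullet\phi=\phi$ form a closed manifold of
real dimension $(q-1)+(d-2)$.
It injects into $\CC P^{d-1}$ because $\RR^{0,q}$ contains no nonzero null
vectors.
By Sard's theorem and invariance of domain this map is onto if and only if
$q-1=d$, that is, for $q=3$ and $q=5$.
\end{proof}

In the signatures listed in (i) the lemma shows that $k=0$ or $C=\emptyset$.
If $k=0$, the spinor of Theorem~\ref{thmsoliton} is parallel since $V\in N$.
If $C=\emptyset$, Theorem~\ref{thmsmooth} applies.

In any other signature let $\psi$ be a constant spinor on $M=\RR^{r,s}$ as in
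the lemma.
Choose $0\neq\eta\in N$ and a linear function $x$ with $dx(\eta)=1$, and put
$$
A(X)=x\,\la\eta,X\ra\,\eta .
$$
Then $\n_X\psi=0=\half A(X)\bullet\psi$.
We have $C=M$, $\tr A=0$ and $\div A=\eta$, so we are in case (iii) of
Corollary~\ref{coralt}.
This proves Theorem~\ref{thmsign}~(i).

\subsection{Smooth data}

Let $r=0$.
Then $\Sigma M$ has a parallel positive definite Hermitian product
$(\cdot,\cdot)$ for which Clifford multiplication by vectors is selfadjoint.
Define $U$ by $\la U,X\ra=-(X\bullet\psi,\psi)$.
The generalized Killing equation gives $d_X|\psi|^2=-\la A(X),U\ra$ and
$\n^M_XU=|\psi|^2A(X)$.
Thus the Dirac current $|\psi|^2\nu+U$ is $D$-parallel, and
$\xi=\nu+|\psi|^{-2}U$ satisfies condition (a) of Theorem~\ref{thmsmooth}.

In signatures $(1,0)$ and $(2,0)$ we have $R^D=0$, so (a) holds again.
In the second case this is because a nonzero spinor has trivial stabilizer in
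$\mathfrak{spin}(3)$.
For $(n,0)$ with $n\ge3$ there are smooth data without parallel extension by
\cite[Sec.~4]{AMM}.
In view of (i) it remains to find such data in signature $(1,2m)$.

We use a nonembeddable CR structure whose canonical bundle has a closed
nowhere vanishing section.
Such structures were found by Curry \cite{Cu}.
For completeness we include a construction, based on the method of Nirenberg
and Jacobowitz-Tr\`eves \cite{JT}.

\begin{lemma}\label{lemCR}
On $\CC\times\RR$ with coordinates $(z,u)$ there is a smooth closed complex
2-form $\Omega$, equal to $du\wedge dz$ at $0$, with the following property.
Every smooth complex function $\zeta$ with $d\zeta\wedge\Omega=0$ near $0$
satisfies $\partial_u\zeta(0)=0$.
\end{lemma}

\begin{proof}
Put $w=u+i|z|^2$.
Choose open discs $B_l$ converging to $0$ whose closures are disjoint and lie
in the open upper half plane.
Let $\chi\ge0$ be a smooth function on $\CC$ which is positive exactly on their
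union.
We set $\phi=\chi\circ w$ and
$$
\Omega=dw\wedge dz+d\phi\wedge d\bar z .
$$
Given $\zeta$, let $I(w)$ be the integral of $\zeta z\,dz$ over the circle on
which $w$ takes a given small value in the upper half plane.
Away from the solid tori $U_l=w^{-1}(B_l)$ the form $\zeta z\,dz\wedge dw$ is
closed.
So $I$ is holomorphic on the complement of the closed discs in a small half
disc.
This complement is connected, and $I$ tends to $0$ at the real axis.
Hence $I=0$ outside the discs.
By Stokes' theorem $\int_{U_l}z\,d\zeta\wedge dw\wedge dz=0$ for large $l$.
Using $d\zeta\wedge\Omega=0$ and integrating by parts we find
$$
0=\int_{U_l}z\,d\zeta\wedge d\phi\wedge d\bar z
=\int_{U_l}\phi\,\partial_u\zeta\;dz\wedge du\wedge d\bar z .
$$
Thus the real and the imaginary part of $\partial_u\zeta$ both have a zero in
$U_l$.
Now let $l\to\infty$.
\end{proof}

By the inverse function theorem there is a real coframe on a neighborhood $M_0$
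of $0$ with
$$
e^1\wedge(e^2+ie^3)=\Omega,\qquad e^2\wedge e^3=\tfrac i2\,dz\wedge d\bar z,
$$
and with $e^1=du$ and $e^2+ie^3=dz$ at $0$.
Equip $\CC^2$ with the real quadratic form $|v_0|^2-|v_1|^2$ and put
$\theta=(ie^1,e^2+ie^3)$.
This identifies $TM_0$ with the orthogonal complement of $\nu=(1,0)$.
Let $\alpha_1,\alpha_2,\alpha_3$ be the K\"ahler form and the real and
imaginary parts of $dv_0\wedge dv_1$.
By construction the forms $\theta^*\alpha_i$ are closed.

We claim that $d\theta+\omega\wedge\theta=0$ for a unique
$\mathfrak{su}(1,1)$-valued 1-form $\omega$.
At each point consider the linear maps
$$
T^*\otimes\mathfrak{su}(1,1)\longrightarrow\Lambda^2T^*\otimes\CC^2
\longrightarrow(\Lambda^3T^*)^3,\qquad
\omega\mapsto\omega\wedge\theta,\quad
\tau\mapsto\big(\alpha_i(\tau\wedge\theta)\big)_i ,
$$
between spaces of real dimensions $9$, $12$ and $3$.
Their composition is zero because the $\alpha_i$ are invariant.
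The second map is onto, as one sees by taking $\tau=\beta\otimes\nu$, since the
$\alpha_i(\nu,\cdot)$ form a basis of $T^*$.
If $\omega\wedge\theta=0$, then $\la\omega(X)Y,Z\ra$ is symmetric in $X,Y$ and
skew in $Y,Z$, so it vanishes for all tangent vectors $X,Y,Z$.
Writing
$\omega(X)=\left(\begin{smallmatrix}ia&b\\ \bar b&-ia\end{smallmatrix}\right)$
we get $a=b=0$.
So the first map is injective and the sequence is exact.
Since the $\theta^*\alpha_i$ are closed, $d\theta$ lies in the kernel of the
second map.
This proves the claim.

Now let $M=M_0\times\CC^{m-1}$ with the negative definite flat metric on the
second factor.
It has signature $(1,2m)$, and $E=M\times\CC^{m+1}$.
The connection $D=d+\omega$ is metric and satisfies $d^D\theta=0$, so it has the
form (\ref{defD}).
The constant pure spinor $\psi$ whose complex annihilator is $E^{0,1}$ is
killed by $\mathfrak{su}(1,m)$, hence $D\psi=0$.
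We orient $M$ so that $\psi\in\Sigma^+E$.
Then $(g,A,\psi)$ are smooth data.

Suppose that they have a parallel extension near $0$.
The complex annihilator of $\Psi$ defines a parallel complex structure on
$\cZ$ which extends that of $E$.
By the Newlander-Nirenberg theorem there is a holomorphic function $\zeta$ with
$d\zeta=dv_0$ at $0$.
On $M_0\times\{0\}$ its differential is a complex linear combination of $e^1$
and $e^2+ie^3$, so $d\zeta\wedge\Omega=0$.
But $\partial_u\zeta(0)=i$, contradicting Lemma~\ref{lemCR}.
Theorem~\ref{thmsign} is proved.
\hfill$\Box$

\medskip

For nonanalytic data with $C\neq\emptyset$ we do not give a necessary and
sufficient condition.
The last example has $k=0$ and shows that such a condition would have to
involve the local embeddability of CR structures.

\end{document}
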